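\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\GF}{GF}

\begin{document}
\sloppy

\title[The number of hyperplanes]{On the number of hyperplanes in a matroid with no long line minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Kung, the number of points in a rank-$r$ matroid with no
$U_{2,\ell+2}$-minor is at most exponential in $r$. For the number of
hyperplanes, the published upper bound is exponential in $r^2$. We prove that
there are at most
$$2^{c\,r(\log\log r)^3}$$
hyperplanes, where $c$ depends only on $\ell$. This is best possible up to the
factor $(\log\log r)^3$ in the exponent, and it determines the maximum number of
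rank-$k$ flats, for every $k$, to the same accuracy. We also deduce that there
are at most $2^{2^{n-n^{1-o(1)}}}$ matroids on $n$ elements with no
$U_{2,\ell+2}$-minor.
\end{abstract}

\maketitle

\section{Introduction}

We prove that excluding a line limits the number of hyperplanes of a matroid
almost as severely as it limits the number of points. For an integer
$\ell\ge 2$, let $\cU(\ell)$ denote the class of matroids with no
$U_{2,\ell+2}$-minor. Logarithms are to base $2$.

The study of density in these classes starts from the following theorem of
Kung~[\ref{kung}].

\begin{theorem}\label{kungthm}
A rank-$r$ matroid in $\cU(\ell)$ has at most $\frac{\ell^r-1}{\ell-1}$ points.
\end{theorem}

For points, much more is known. The Growth Rate Theorem~[\ref{gkw}] gives the
order of growth in each minor-closed subclass of $\cU(\ell)$. When this growth
is exponential, Geelen and Nelson found its exact eventual form, first for
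classes with no lines beyond a certain length~[\ref{gnexp}] and then in
general~[\ref{gndense}].

Flats of high rank have proved harder to count. Bonin conjectured that, if $q$
is a prime power, then no rank-$r$ matroid in $\cU(q)$ has more rank-$k$ flats
than $\PG(r-1,q)$; see [\ref{oxley}, p.~582]. Nelson~[\ref{nelson}] proved this
when $r$ is large in terms of $k$ and $q$. However, the conjecture fails in rank
$3$ (see [\ref{gnlines},\ref{nelson}]), and Brown and Nelson~[\ref{bn}]
constructed, for $\ell\ge 10$ and $r\ge 3$, rank-$r$ matroids in $\cU(\ell)$
with at least $(2^{-7}\ell^3)^{(r-2)/2}$ hyperplanes. They pointed out the gap
between this and the upper bound $\ell^{r(r-1)}$ given by
Geelen~[\ref{geelen}]. Our main theorem shows that the truth lies very near the
lower end.

\begin{theorem}\label{main}
For each integer $\ell\ge 2$ there is a constant $c$ such that every matroid in
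$\cU(\ell)$ of rank $r\ge 4$ has at most
\[2^{c\,r(\log\log r)^3}\]
hyperplanes.
\end{theorem}

Consider, for example, a class with quadratic growth rate. Its rank-$r$ simple
members have at most $2^{O(r\log r)}$ independent sets, and hence at most that
many hyperplanes. Theorem~\ref{main} improves on this count even though it
allows exponentially many points.

The number of rank-$k$ flats in $\PG(r-1,q)$ is at least $q^{k(r-k)}$. Thus the
next theorem says that Bonin's bound is correct for every $k$, up to a factor of
$O((\log\log r)^3)$ in the exponent.

\begin{theorem}\label{flats}
For each integer $\ell\ge 2$ there is a constant $c$ such that, for $r\ge 4$ and
$0\le k\le r$, every rank-$r$ matroid in $\cU(\ell)$ has at most
$2^{c\,k(r-k)(\log\log r)^3}$ flats of rank $k$.
\end{theorem}

Let $u_\ell(n)$ be the number of matroids in $\cU(\ell)$ with ground set
$\{1,\ldots,n\}$. Pendavingh and van der Pol~[\ref{pvdp}] showed that
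$\log u_\ell(n)=O(2^n n^{-5/2}\log^2 n)$. We replace the polynomial saving by
one that is nearly exponential.

\begin{theorem}\label{count}
For each integer $\ell\ge 2$ there is a constant $c$ such that, for all
sufficiently large $n$, the quantity
\[2^{\,n-n/2^{c(\log\log n)^3}}\]
is an upper bound both for $\log u_\ell(n)$ and for the number of hyperplanes in
an $n$-element matroid in $\cU(\ell)$.
\end{theorem}

We have not been able to remove the iterated logarithm from Theorem~\ref{main},
so the following natural statement is left open.

\begin{conjecture}
For each integer $\ell\ge 2$ there is a constant $c$ such that every rank-$r$
matroid in $\cU(\ell)$ has at most $c^r$ hyperplanes.
\end{conjecture}

\section{Preliminaries}

We prove Theorem~\ref{main} by giving each hyperplane a short description. A
\emph{coline} is a flat of corank $2$; in $\cU(\ell)$, a coline lies in at most
$\ell+1$ hyperplanes. A coline contained in a hyperplane $H$ therefore gives a
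cover of the matroid by boundedly many flats. Once this cover is known, the task
of describing $H$ breaks into two smaller tasks, and the more the flats overlap,
the more rank is saved. The cover itself costs little more than its overlap,
provided that we know where in the matroid to look. The main difficulty is to
supply these locations. We do so for a whole sequence of colines at once, by
repeated bisection. The resulting description is still too long, but its excess
length only records an ordering that we were free to choose, and it cancels when
we count over all orderings.

The use of Kraft's inequality for counting is standard; see Rao~[\ref{rao}] for
an example. Recovering the cost of a free choice is known in data compression as
bits-back coding; see~[\ref{severo}].

Our terminology is that of Oxley~[\ref{oxley}], with one exception: contracted
elements are kept as loops. Thus, if $M$ has ground set $E$, then so does $M/C$,
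and its flats are the flats of $M$ that contain $C$. We write
$\sqcap_M(X,Y)=r_M(X)+r_M(Y)-r_M(X\cup Y)$ and $\lambda_M(A)=\sqcap_M(A,E-A)$.
Sets are \emph{mutually skew} if the rank of their union is the sum of their
ranks. We use the following standard consequences of submodularity without
comment.
\begin{itemize}
\item If $X\cap A=\varnothing$, then
$\lambda_M(A)=\lambda_{M/X}(A)+\sqcap_M(X,A)$.
\item The value $\lambda_M(A)$ does not increase under contraction or
restriction, or when $A$ is replaced by its closure.
\item If $C\subseteq A$, then $\lambda_M(A)\le\lambda_M(C)+\lambda_{M/C}(A)$.
\item If $X$ and $V$ are skew, then $\sqcap_M(X,C)\le\sqcap_{M/V}(X,C)$. Hence
$\sum_i\sqcap_M(X_i,C)\le\sqcap_M(\bigcup_i X_i,C)$ for mutually skew sets
$X_i$.
\end{itemize}

\begin{lemma}\label{chain}
Let $\cl_M(\varnothing)=C_0\subseteq C_1\subseteq\cdots\subseteq C_m$ be sets in
a matroid $M$, and let $X_0,\ldots,X_m$ be mutually skew sets with
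$X_i\cap C_i=\varnothing$ for each $i$. Then
\[\sum_{i=0}^m\sqcap_M(X_i,C_i)\le\sum_{i=1}^m\lambda_{M/C_{i-1}}(C_i).\]
\end{lemma}

\begin{proof}
Let $M_i=M/(X_0\cup\cdots\cup X_i)$ and $\mu_i=\lambda_{M_i}(C_i)$. For
$i\ge 1$,
\[\mu_i=\lambda_{M_{i-1}}(C_i)-\sqcap_{M_{i-1}}(X_i,C_i)
\le\mu_{i-1}+\lambda_{M/C_{i-1}}(C_i)-\sqcap_M(X_i,C_i).\]
Now sum, using $\mu_0=\sqcap_M(X_0,C_0)=0$ and $\mu_m\ge 0$.
\end{proof}

From now on we fix integers $\ell\ge 2$ and $d\ge 2$, and let
$\beta=\lceil\log d\rceil$. We will eventually take $d$ to be about $\log r$.
Constants implicit in $O(\cdot)$ depend only on $\ell$.

A \emph{description} is a binary string, read from left to right by a
\emph{reader} who follows a fixed rule and knows, from what has been read, when
to stop. We say that an object can be described \emph{given} some data if the
rule may depend on those data. Descriptions can thus be concatenated, each one
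being read with the earlier objects given. For fixed data, no description is a
proper prefix of another, so the descriptions $\sigma$ satisfy Kraft's
inequality $\sum_\sigma 2^{-|\sigma|}\le 1$. Ground sets are linearly ordered,
and `first' refers to this order or the associated lexicographic order.

\begin{lemma}\label{subset}
A set of $k$ positive integers, each at most $a$, can be described with
$O(\beta k+a/d^2+1)$ bits. The reader need not be given $k$ or $a$.
\end{lemma}

\begin{proof}
List the gaps between consecutive members, starting from $0$. Divide each gap by
$d^2$, and write the quotient in unary and the remainder with $2\beta$ bits. A
further $k+1$ bits mark where the list ends.
\end{proof}

\section{Describing a separation}

In this section the matroids are arbitrary, and have ground set $E$. It is
important that none of the bounds involves $|E|$.

\begin{lemma}\label{basis}
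Let $W$ be a flat of a matroid $M$, let $N=M/Z$, and let $B$ be the first basis
of $N$. There is a basis $B'$ of $N$ such that $B'-W$ is a basis of $N|(E-W)$
and $|B'-B|\le\lambda_N(W)$, and which, given $M$ and $Z$, can be described with
\[O\big(\beta\lambda_N(W)+(r(N)+r_M(W))/d^2+1\big)\]
bits.
\end{lemma}

\begin{proof}
Let $k=r_N(E-W)-|B-W|$. Since $|B\cap W|\le r_N(W)$, we have
$k\le\lambda_N(W)$. Extend $B-W$ to a basis of $N|(E-W)$, and then to a basis of
$N$ using elements of $B$. The elements of $B$ not used form a $k$-element set
$Q\subseteq W$, and $(B-Q)\cup(E-W)$ spans $N$. Describe $Q$, as a subset of
$B$, by Lemma~\ref{subset}.

The reader now builds sets $A\subseteq E-W$ and $R\subseteq W$, both initially
empty. While $(B-Q)\cup A$ does not span $N$, some element of $E-W$ lies outside
its closure, so there is a first element outside
$\cl_N((B-Q)\cup A)\cup\cl_M(R)$. This element is added to $R$ if it is in $W$,
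and to $A$ otherwise. There are $k$ additions to $A$ and at most $r_M(W)$
additions to $R$. We describe the positions of the former in the sequence of all
additions by Lemma~\ref{subset}. Finally, let $B'=(B-Q)\cup A$.
\end{proof}

\begin{lemma}\label{anchor}
Let $U$ be a flat of a matroid $N$, and let $y\in E-\cl_N(E-U)$. Given $N$, some
set $T$ with $y\in T\subseteq U$ can be described with
$O(\beta(\lambda_N(U)+1)+r(N)/d^2)$ bits.
\end{lemma}

\begin{proof}
By Lemma~\ref{basis}, describe a basis $B'$ such that $B'-U$ spans $E-U$. There
exists $b\in B'\cap U$ with $y\notin\cl_N(B'-\{b\})$. Describe $b$ by
Lemma~\ref{subset}, and let $T=E-\cl_N(B'-\{b\})$.
\end{proof}

The next lemma says that a separation of low order is cheap to describe, apart
from the cost of pointing to certain parts of one side. We call these parts, the
members of $\cG$ below, the \emph{pieces}. The digraph in the proof is a variant
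of the exchange digraph used in matroid intersection; see [\ref{schrijver},
Chapter~41].

\begin{lemma}\label{pieces}
Let $W$ be a flat of a matroid $M$, let $F=\cl_M(E-W)$, let $Z\subseteq F$, and
let $N=M/Z$ and $\lambda=\lambda_N(W)$. There is a collection $\cG$ of disjoint
nonempty subsets of $E-F$, mutually skew in $M/F$, with the following
properties.
\begin{enumerate}[(i)]
\item For each $X\subseteq E$, all but at most $3\lambda+r(N)-r_N(X)$ sets
$G\in\cG$ satisfy $G\subseteq\cl_M(F\cup(X\cap G))$.
\item If $T\subseteq\cl_N(E-F)$, and $k$ members of $\cG$ are disjoint from $T$,
then, given $M$, $Z$ and $T$, we can describe $F$ and $\cG$ with
\[O\big(\beta(\lambda+k)+(r(N)+r_M(W))/d^2+1\big)\]
bits.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A=E-F$. The set $F$ is a flat of $N$, and $\lambda_N(F)\le\lambda$. Apply
Lemma~\ref{basis} to the flat $W$ of $M$, contracting $Z$, and to the flat $F$
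of $N$, contracting nothing. This gives bases $B_1$ and $B_2$ of $N$ such that
$B_1\cap F$ is a basis of $N|F$, the set $B_2\cap A$ is a basis of $N|A$, and
$|B_1-B_2|\le 2\lambda$.

For $v\in E$, let $S_i(v)$ be the minimal subset of $B_i$ that spans $v$ in $N$.
Form a digraph on $E$ with an arc from $b$ to $v$ for each $b\in S_1(v)$, and an
arc from $v$ to $b$ for each $b\in S_2(v)$. We have $v\in A$ if and only if
$S_1(v)$ meets $A$, and in that case $S_2(v)\subseteq A$. So no arc leaves $A$.
Let $\cG$ consist of the strong components within $A$ that receive no arc from
the rest of $A$. If $v\in G\in\cG$, then
$\varnothing\ne S_1(v)\cap A\subseteq G$. Therefore $B_1\cap G$ is a nonempty
basis of $(M/F)|G$, and the members of $\cG$ are mutually skew in $M/F$.

Let $V=\bigcup\cG$. No arc leaves $A-V$, so $B_2\cap(A-V)$ spans $A-V$ in $N$.
Hence
\[r_N(E-V)\le r_N(F)+r_N(A)-|B_2\cap V|\le r(N)+3\lambda-|B_1\cap V|.\]
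Since $F\subseteq E-V$, we also have
$r_N(X)\le r_N(E-V)+\sum_{G}r_{M/F}(X\cap G)$. Thus
\[\sum_{G\in\cG}\big(r_{M/F}(G)-r_{M/F}(X\cap G)\big)\le 3\lambda+r(N)-r_N(X),\]
which gives (i).

For (ii), describe $B_1$ and $B_2$. Then use Lemma~\ref{subset} to describe the
subset of $B_1$ consisting of $A\cap(B_1-B_2)$ and one element from each piece
that is disjoint from $T$. Let $S$ be the union of this subset with the sets
$S_2(y)$ for $y\in T$, and note that $S\subseteq A$. Suppose that $G\in\cG$ and
$y\in G\cap T$. If $y\in B_1$, then either $y\in B_1-B_2$ or $S_2(y)=\{y\}$, so
$y\in S$. If $y\notin B_1$, then $G\ne\{y\}$, so there is an arc from $y$ into
$G$, and its head is in $S_2(y)$. Thus $S$ meets every piece, and $A$ is the set
of elements reachable from $S$. This determines $F$ and $\cG$.
\end{proof}

\section{Splitting at a coline}\label{splitsection}

Let $h(n)$ be the maximum number of hyperplanes in a matroid in $\cU(\ell)$ of
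rank $n+1$. This is finite by Theorem~\ref{kungthm}, and $h(0)=1$.

Let $H$ be a hyperplane of $M\in\cU(\ell)$, and let $L\subseteq H$ be a coline.
The \emph{split} of $M$ at $(H,L)$ consists of the following objects. Let
$H=H_0,H_1,\ldots,H_z$ be the hyperplanes containing $L$, so $1\le z\le\ell$.
Let $P_i=H_i-L$, with indices chosen so that $r_M(P_1)\ge r_M(P_i)$ for all
$i\ge 2$. Define
\[Y_i=\cl_M(P_i)\ \text{ for } i\ne 1,\qquad
Y_1=\cl_M\Big(E-\bigcup_{i\ne 1}Y_i\Big).\]
These flats have union $E$, and $P_i\subseteq Y_i\subseteq H_i$ for every $i$;
we call $(Y_0,\ldots,Y_z)$ the \emph{cover} of the split. Let
\[W=\cl_M(E-H_1)=\cl_M\Big(\bigcup_{i\ne 1}Y_i\Big),\qquad
\omega=\sum_{i=0}^z r_M(Y_i)-r(M).\]
Note that $\lambda_M(W)\le\omega$, and that $\lambda_M(Y_i)\le\omega$ for each
$i$. The \emph{weight} of the split is
\[w=\omega+r_M(Y_0)+r_M(W)/d,\]
which is at least $1$.

The two lemmas in this section use this notation. The first shows that knowing
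the cover saves rank in proportion to the weight, up to a small error. We think
of $H_j$ as being described in $M/Y_j$, so the rank saved is $r_M(Y_j)-s$.

\begin{lemma}\label{gain}
There is an index $j\ne 1$ and an integer $s$ with
$0\le s\le\min(r_M(Y_j),\frac12 r_M(H))$ such that
\begin{enumerate}[(i)]
\item $w\le 2\ell\big(r_M(Y_j)-s+r_M(Y_j)/d\big)$, and
\item given $M$, the cover, $j$ and $H_j$, we can describe $H$ with at most
$\lceil\log h(s)\rceil$ bits.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s_0=0$. For $j\ge 2$, let
\[X_j=Y_1\cup\bigcup_{i\ne j}(L\cap Y_i),\qquad s_j=r_M(H_1)-r_M(X_j).\]
We first check (ii) for each pair $(j,s_j)$; it is trivial for $j=0$. For
$j\ge 2$ the reader can find $X_j$, because $L\cap Y_i=H_j\cap Y_i$ when
$i\ne j$. Now $H_1$ is a hyperplane of $M/X_j$, which has rank $s_j+1$, so $H_1$
can be described with at most $\lceil\log h(s_j)\rceil$ bits. This determines
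$L=H_1\cap H_j$ and $H=\cl_M(L\cup Y_0)$.

The set $Y_1\cup L$ spans $H_1$, and $L\subseteq\bigcup_iY_i$. So, for $j\ge 2$,
\[s_j\le r_M(L\cap Y_j)<r_M(Y_j)\le r_M(Y_1).\]
Moreover, if we add the sets $L\cap Y_i$ to $Y_1$ one at a time, then, by
submodularity, $L\cap Y_j$ raises the rank by at least $s_j$. Hence
\[\sum_{j\ne 1}s_j\le r_M(H)-r_M(Y_1).\]
These inequalities give $s_j\le\frac12 r_M(H)$. They also show that the numbers
$g_j=r_M(Y_j)-s_j$ are positive, and that $\sum_{j\ne1}g_j\ge\omega+1$. Since
$g_0=r_M(Y_0)$, it follows that
\[w\le 2\sum_{j\ne 1}\big(g_j+r_M(Y_j)/d\big).\]
This sum has at most $\ell$ terms, and the largest gives (i).
\end{proof}

The second lemma shows that the cover is cheap once $W$ has been located.

\begin{lemma}\label{cover}
Given $M$ and $F=\cl_M(E-W)$, the cover can be described with $O(\beta w)$ bits.
\end{lemma}

\begin{proof}
We have $E-H_1\subseteq E-F\subseteq W$, so the reader knows $W=\cl_M(E-F)$. Let
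$N=M|W$, and describe $z$. Fix $j\ge 1$, and let $U=\cl_N(W-Y_j)$ and
$Y_j'=\cl_N(W-U)$. Both $\lambda_N(U)$ and $r_N(Y_j\cap U)$ are at most
$\lambda_N(W-Y_j)\le\omega$. So $Y_j'\subseteq Y_j\cap W$, and the ranks of
these two flats differ by at most $\omega$.

Apply Lemma~\ref{pieces} to the flat $U$ of $N$, with $Z=\varnothing$; we will
bound the number of pieces. Since
\[r_N(L\cap W)\ge r_M(L)-r_M(E-W)\ge r(N)-\omega-2,\]
all but at most $4\omega+2$ pieces lie in $\cl_M(Y_j'\cup L)\subseteq H_j$.
Since $(W-H)\cup Y_0$ spans $N$, all but at most $3\omega+r_M(Y_0)$ pieces meet
$W-H$. A piece with both properties meets $P_j\subseteq Y_j$. The pieces are
mutually skew in $N/Y_j'$ and contain no loops of this matroid, so at most
$\omega$ of them meet $Y_j$. Thus there are $O(w)$ pieces. As $r(N)\le dw$,
Lemma~\ref{pieces}(ii), with $T=\varnothing$, describes $Y_j'$ with $O(\beta w)$
bits.

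Do this for each $j\ge 1$, and let $Y_0'=\cl_N(\varnothing)$. While some element
of $W$ lies in none of the flats $Y_i'$, take the first such element $x$, give
an index $i$ with $x\in Y_i$, and replace $Y_i'$ by $\cl_N(Y_i'\cup\{x\})$. This
happens at most $r_M(Y_0)+\ell\omega$ times. For $i\ne 1$, the set $P_i$ is
contained in $W$ and meets no member of the cover except $Y_i$, so at the end
$Y_i'=Y_i$. These flats determine $Y_1$.
\end{proof}

\section{Runs}

Let $M\in\cU(\ell)$ have rank $n+1$, where $1\le n\le 2^{d-1}$. Let $H$ be a
hyperplane of $M$, and let $I$ be the first basis of $H$. Each ordering of $I$
gives a sequence of splits, which we call a \emph{run}, as follows.

We visit the elements of $I$ in order, maintaining a flat $C$ and a hyperplane
$K$ that is spanned by $C$ together with the unvisited elements. Initially
$C=\cl_M(\varnothing)$ and $K=H$. On visiting $x$, let $L$ be the flat spanned
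by $C$ and the elements after $x$. If $L=K$, nothing changes. Otherwise $L$ is a
coline, and we take the split of $M/C$ at $(K,L)$. We choose $j$ and $s$ by
Lemma~\ref{gain}, and replace $C$ by $Y_j$ and $K$ by $H_j=\cl_M(L\cup Y_j)$. At
the end of the run, $K=C$.

An element of $I$ is \emph{active} if it lies in $Y_0-C$ for some split, where
$C$ takes its value before that split. An element whose visit causes a split
lies in $P_0$, so it is active. Let $y_1,\ldots,y_m$ be the active elements in
the order visited; note that $m\ge 1$. We call the visit to $y_t$ \emph{time}
$t$. For each active $y$, let $\tau(y)$ be the last time at which $y\in Y_0-C$.

Let $\kappa=\lceil\log m\rceil$, so $\kappa<d$, and add times
$m+1,\ldots,2^\kappa$ at which nothing happens. Let $C_t$ be the value of $C$
after time $t$, with $C_0=\cl_M(\varnothing)$. If there is a split at time $t$,
write $W_t$, $\omega_t$, $w_t$ and $s_t$ for its values of $W$, $\omega$, $w$
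and $s$, and let $D_t=E-H_1$. Otherwise let $W_t=C_{t-1}$, $D_t=\varnothing$ and
$\omega_t=w_t=s_t=0$. In either case
\[C_{t-1}\subseteq C_t\subseteq W_t=\cl_M(C_{t-1}\cup D_t),\]
the set $E-D_t$ is a flat containing $C_{t-1}$, and in $M/C_{t-1}$ we have
\begin{equation}\label{local}
\lambda(C_t)\le\omega_t,\qquad\lambda(W_t)\le\omega_t,\qquad r(W_t)\le dw_t.
\end{equation}
From here on, $w$ denotes the total weight $\sum_t w_t$.

\begin{lemma}\label{runfacts}
Every run has the following properties.
\begin{enumerate}[(i)]
\item If $y\in I\cap D_t$, then $y=y_i$ for some $i$ with $i\le\tau(y)\le t$,
and $y\in D_{\tau(y)}$.
\item $m\le w$ and $n\le dw$.
\item $s_t\le n/2$ for each $t$, $\sum_ts_t\le n$, and
$w\le 2\ell(n-\sum_ts_t+n/d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Until an element of $I$ first lies in $P_0$, it lies in $L$ at each split. So if
$y\in I\cap D_t$, then there is a first time $t'\le t$ at which $y\in P_0$. Thus
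$y$ is active, and $y\in D_{t'}$. It has been visited by time $t'$, since the
later elements lie in $L$. After this split $y\notin K-C$, and this persists,
since any element that joins $K$ also joins $C$. So $\tau(y)=t'$, proving (i).

Let $X_{t-1}$ be the set of active elements $y$ with $\tau(y)=t$. These are
disjoint subsets of the independent set $I$, and $X_{t-1}$ is disjoint from
$C_{t-1}$. We have
\[|X_{t-1}|=\sqcap_M(X_{t-1},C_{t-1})+r_{M/C_{t-1}}(X_{t-1}).\]
The last term is at most $w_t-\omega_t$, because $X_{t-1}\subseteq Y_0$. So
Lemma~\ref{chain} and (\ref{local}) give $m\le w$. Finally,
$\sum_tr_{M/C_{t-1}}(C_t)=n$. With (\ref{local}) this gives $n\le dw$, and with
Lemma~\ref{gain} it gives (iii).
\end{proof}

\section{Intervals}

We continue to consider a fixed run. For $0\le p\le\kappa$, divide
$\{1,\ldots,2^\kappa\}$ into $2^p$ blocks of $2^{\kappa-p}$ consecutive times;
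these are the \emph{intervals} of \emph{depth} $p$. There are fewer than $4m$
intervals, and they form a binary tree. For an interval $J=\{a,\ldots,b\}$, let
\[C_J=C_{a-1},\qquad W_J=\cl_M\Big(C_J\cup\bigcup_{t\in J}D_t\Big),\qquad
F_J=\cl_M(C_J\cup(E-W_J)).\]
Let $Z_J=F_{J^+}$ if $J$ has a parent $J^+$, and let $Z_J=\varnothing$ if $J$ is
the root. Let $N_J=M/(C_J\cup Z_J)$ and $\lambda_J=\lambda_{N_J}(W_J)$.

For each $t\in J$ we have $C_t\subseteq W_t\subseteq W_J$, by induction on $t$.
It follows that $W_J\subseteq W_{J^+}$, and hence that $Z_J\subseteq F_J$. Also
$F_J$ is disjoint from $D_t$ for each $t\in J$, so
\begin{equation}\label{span}
\cl_{N_J}(E-F_J)=\cl_M(W_J\cup Z_J).
\end{equation}
By (\ref{local}),
\begin{equation}\label{area}
r(M/F_J)\le r_{M/C_J}(W_J)\le d\sum_{t\in J}w_t.
\end{equation}
There are at most $d$ depths, and $r(M)\le dw+1$, so
\begin{equation}\label{totalarea}
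\sum_J\big(r(N_J)+r_{M/C_J}(W_J)\big)=O(d^2w).
\end{equation}

The corresponding sum of connectivities does not grow with the number of depths.

\begin{lemma}\label{telescope}
$\sum_J\lambda_J\le 2w$.
\end{lemma}

\begin{proof}
Let $\Lambda_J=\lambda_{M/C_J}(W_J)$. For the root we have
$\lambda_J=\Lambda_J$, and for the leaves we have $\Lambda_{\{t\}}\le w_t$. It
therefore suffices to show that, if $J$ has first half $J'$ and second half
$J''$, then both $\lambda_{J'}$ and $\lambda_{J''}$ are at most
$\Delta=\Lambda_{J'}+\Lambda_{J''}-\Lambda_J$.

Let $r$ be the rank function of $M/C_J$. Write $W,W',W''$ and $F,F',F''$ for the
flats associated with $J,J',J''$, and let $C=C_{J''}$. Then
$C\subseteq W'\cap W''\cap F''$, $F\subseteq F'\cap F''$, and $W'\cup W''$ spans
$W$. Let $\mu=r(W'\cap W'')-r(C)$. By submodularity,
\begin{align*}
\Delta&=r(W')+r(W'')-r(W)-r(C)+r(F')+r(F'')-r(F)-r(E)\\
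&\ge\mu+r(F')+r(F'')-r(F)-r(E).
\end{align*}
Since $W'\cup F\subseteq F''\cup(W'\cap W'')$, we have
$r(W'\cup F)\le r(F'')+\mu$. So
\[\lambda_{J'}=r(W'\cup F)-r(F)+r(F')-r(E)\le\Delta.\]
Since $W''\cup F\subseteq F'\cup(W'\cap W'')$, we have
\[r(W''\cup F)\le r(F'\cup C)+\mu\le r(F')-r(F)+r(F\cup C)+\mu.\]
So $\lambda_{J''}=r(W''\cup F)-r(F\cup C)+r(F'')-r(E)\le\Delta$.
\end{proof}

The \emph{pieces of $J$} are those given by Lemma~\ref{pieces} for the flat
$W_J$ of $M/C_J$, with $Z=Z_J$. A \emph{label} for a piece $G$ of $J$ is an
active element $y_i\in G$ such that $i\in J$, $\tau(y_i)\in J$, and
$y_i\in D_{\tau(y_i)}$.

\begin{lemma}\label{labels}
All but at most $6\lambda_J+1$ pieces of $J$ have a label.
\end{lemma}

\begin{proof}
Let $J=\{a,\ldots,b\}$. If $a>m$, then $F_J=E$ and there are no pieces.
Otherwise, let $X$ consist of $y_a$ and all later elements of $I$. The set
$C_J\cup X$ spans a hyperplane of $M$. So, by Lemma~\ref{pieces}(i), all but at
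most $3\lambda_J+1$ pieces $G$ are spanned by $F_J\cup(X\cap G)$. The set
$F_J\cup\bigcup_{t\in J}D_t$ spans $M$, so all but at most $3\lambda_J$ pieces
meet $D_t$ for some $t\in J$. Suppose that $G$ has both properties. As $E-D_t$
is a flat containing $F_J$, there is an element in $X\cap G\cap D_t$. By
Lemma~\ref{runfacts}(i), it is a label for $G$.
\end{proof}

Fix one label for each piece that has one. If $G$ is a piece of $J$ with label
$y$, then an \emph{anchor} for $G$ is a set $T$ with
\[y\in T\subseteq\cl_M(F_J\cup W_{\tau(y)}),\]
and the \emph{price} of $G$ is
\[v(G)=1+\sqcap_{M/F_J}(G-W_{\tau(y)},W_{\tau(y)})+r_{M/F_J}(G)/d.\]
One anchor will locate all the deeper pieces that have the same label.

\begin{lemma}\label{price}
Given $M$, $F_J$ and a labelled piece $G$ of $J$, an anchor for $G$ can be
described with $O(\beta v(G))$ bits. Moreover, for each $p$, the labelled pieces
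of the intervals of depth $p$ have total price at most $4w$.
\end{lemma}

\begin{proof}
Let $M'=M/F_J$, let $y$ be the label of $G$, and let $t=\tau(y)$. Let $N=M'|G$
and $U=\cl_N(G\cap W_t)$, so $\lambda_N(U)\le\sqcap_{M'}(G-W_t,W_t)$. The flat
$E-D_t$ contains $F_J$ and $G-U$, but not $y$. So $y\notin\cl_N(G-U)$, and
Lemma~\ref{anchor} gives the first assertion.

Now, for each $t\in J$, let $X_{t-1}$ be the union of the sets $G-W_t$ over the
pieces $G$ of $J$ whose label $y$ has $\tau(y)=t$. The pieces are mutually skew
in $M'$, so the middle terms in the prices of these pieces sum to at most
\begin{align*}
\sqcap_{M'}(X_{t-1},W_t)
&=\sqcap_{M'}(X_{t-1},C_{t-1})+\sqcap_{M'/C_{t-1}}(X_{t-1},W_t)\\
&\le\sqcap_{M'}(X_{t-1},C_{t-1})+\omega_t.
\end{align*}
The sets $X_{t-1}$ are mutually skew in $M'$, and $C_J$ has rank $0$ in $M'$.
The latter is the only property of $C_0$ used in the proof of Lemma~\ref{chain},
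so that lemma and (\ref{local}) give
$\sum_{t\in J}\sqcap_{M'}(X_{t-1},C_{t-1})\le\sum_{t\in J}\omega_t$. Thus, over
all intervals of depth $p$, the middle terms contribute at most $2w$. Pieces at
the same depth have distinct labels, so the first terms contribute at most
$m\le w$. By (\ref{area}), the last terms contribute at most $w$.
\end{proof}

\section{Describing a run}

The \emph{record} of a run consists of $m$, the times at which splits occur, and
the cover and the index $j$ of each split.

\begin{lemma}\label{record}
For each run there are integers $\delta(y_1),\ldots,\delta(y_m)$ such that
\begin{itemize}
\item for each $i$, some interval of depth $\delta(y_i)$ contains both $i$ and
$\tau(y_i)$, and
\item given $M$, the record can be described with at most
$\sum_i\delta(y_i)+O(\beta^3w)$ bits.
\end{itemize}
\end{lemma}

\begin{proof}
Choose a positive integer $\gamma=O(\beta)$ so that the description in
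Lemma~\ref{pieces}(ii) has length at most
$\gamma k+O(\beta\lambda+(r(N)+r_M(W))/d^2+1)$.

Let $y$ be active. If $y$ labels no piece, let $\delta(y)=0$. Otherwise, the
intervals in which $y$ labels a piece all contain $\tau(y)$, so they form a
chain $J_1\supset\cdots\supset J_u$. Let their depths be $p_1<\cdots<p_u$, let
$G_1,\ldots,G_u$ be the corresponding pieces, and let $\delta(y)=p_u$. This
satisfies the first condition.

If $\gamma u\le p_u$, we use no anchor for $y$. Otherwise, let $k$ be minimal
such that $\gamma k>p_k$, and \emph{select} the piece $G_i$ of least price among
$G_1,\ldots,G_k$. The choice of $k$ gives
\begin{equation}\label{select}
\gamma(i-1)\le p_i\qquad\text{and}\qquad
v(G_i)\le\frac1k\sum_{g=1}^kv(G_g)\le\gamma\sum_{g=1}^u\frac{v(G_g)}{p_g+1}.
\end{equation}

We now give the description. Write $m$ in unary, and then treat the intervals in
depth-first order, with each interval before its children and each first half
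before the second. On reaching $J$, the reader will know $C_J$ and $Z_J$. Let
$T_J$ be the union of the anchors that have been assigned to $J$ in step (2) for
its ancestors. We do the following.
\begin{enumerate}[(1)]
\item Describe $F_J$ and the pieces of $J$ by Lemma~\ref{pieces}(ii), with
$T=T_J$.
\item Describe the set of selected pieces of $J$ by Lemma~\ref{subset}. For each
one, say $G_i$ in the notation above, describe an anchor by Lemma~\ref{price},
write $p_u$ with $\beta$ bits, and specify $J_u$ among the descendants of
$J=J_i$ with $p_u-p_i$ bits. This anchor is \emph{assigned} to each interval
$J'$ with $J_u\subseteq J'\subsetneq J$.
\item If $J=\{t\}$, say whether there is a split at time $t$. If so, describe
its cover by Lemma~\ref{cover}, applied to $M/C_{t-1}$ and $F_J$, and give $j$.
The reader now knows $C_t$.
\end{enumerate}
If an anchor for a piece of $J$ with label $y$ is assigned to $J'$, then
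$F_J\subseteq Z_{J'}$ and $\tau(y)\in J'$. So, by (\ref{span}), the anchor lies
in $\cl_{N_{J'}}(E-F_{J'})$, as step (1) requires.

It remains to bound the length. Charge to $y$ the bits spent on its anchor,
$p_u$ and $J_u$, together with $\gamma$ bits for each piece $G_g$ that is
disjoint from $T_{J_g}$. The uncharged bits number $O(\beta w)$. For step (1)
this follows from Lemmas~\ref{telescope} and~\ref{labels}, from
(\ref{totalarea}), and from the fact that there are $O(w)$ intervals. For step
(2), at most $m$ pieces are selected in all, and $J$ has at most $r(N_J)$
pieces. For step (3) it follows from Lemma~\ref{cover}.

If no anchor is used for $y$, then its charge is at most $\delta(y)$. Otherwise,
the anchor meets $G_{i+1},\ldots,G_u$ in $y$. So, by (\ref{select}), the charge
is at most
\[\gamma i+(p_u-p_i)+O(\beta v(G_i))\le
\delta(y)+O(\beta^2)\sum_{g=1}^u\frac{v(G_g)}{p_g+1}.\]
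By Lemma~\ref{price}, the charges total at most
\[\sum_y\delta(y)+O(\beta^2)\sum_{p=0}^{d-1}\frac{4w}{p+1}
=\sum_y\delta(y)+O(\beta^3w).\qedhere\]
\end{proof}

\section{The main theorems}

Theorem~\ref{main} is the case $n=r-1$ and $d=\lceil\log r\rceil+1$ of the next
result.

\begin{theorem}
There is a constant $c_0$, depending only on $\ell$, such that
\[\log h(n)\le c_0\beta^3n\Big(1+\frac{\log(2n)}{d}\Big)\le 2c_0\beta^3n\]
for all $n$ with $1\le n\le 2^{d-1}$.
\end{theorem}

\begin{proof}
Let $M\in\cU(\ell)$ have rank $n+1$ and have $h(n)$ hyperplanes. For each
hyperplane $H$, and each of the $n!$ orderings of its first basis $I$, we form a
description $\sigma$ as follows.

First, describe the record of the run by Lemma~\ref{record}. The reader then
knows the final value of $C$, which is also the final value of $K$. Next, go
through the splits in reverse order, using Lemma~\ref{gain}(ii) to recover the
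previous value of $K$ at each one. The reader now knows $H$, and hence $I$. From
$I$ and the record, the reader can find the set of active elements and the
function $\tau$. Finally, write $\delta(y)$ with $\beta$ bits for each active
$y$, in the order of the ground set. Since $m\le w$, there is a constant $c_1$,
depending only on $\ell$, such that
\begin{equation}\label{length}
|\sigma|\le\sum_y\delta(y)-3m+c_1\beta^3w+\sum_t\log h(s_t).
\end{equation}

Let $c_0=2\ell c_1$ and $\alpha=c_0\beta^3$, and let
$b=\alpha n(1+\log(2n)/d)$. We have $s_t\le n/2$ and $h(0)=1$, so, by induction
on $n$, we may assume that $\log h(s_t)\le\alpha s_t(1+(\log n)/d)$. By
Lemma~\ref{runfacts}(iii), the last two terms of (\ref{length}) sum to at most
\[\alpha\Big(n-\sum_ts_t+\frac nd\Big)
+\alpha\Big(1+\frac{\log n}{d}\Big)\sum_ts_t\le b.\]

We now count the orderings that give rise to a fixed description $\sigma$. This
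description determines $H$, the set of active elements, $\tau$ and $\delta$. The
position of an active element $y$ among the active elements must lie in the
interval of depth $\delta(y)$ that contains $\tau(y)$. Each ordering of the
active elements extends to $n!/m!$ orderings of $I$. Since $2^\kappa\le 2m$ and
$(2m)^m\le 8^mm!$, the number of orderings that give $\sigma$ is at most
\[\frac{n!}{m!}\prod_y2^{\kappa-\delta(y)}\le n!\,2^{3m-\sum_y\delta(y)}
\le n!\,2^{b-|\sigma|}.\]
Summing over $\sigma$ and using Kraft's inequality gives $n!\,h(n)\le n!\,2^b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{flats}]
A rank-$k$ flat is spanned by $k$ points. So, if $k\le r/2$, then
Theorem~\ref{kungthm} shows that there are at most
$\ell^{rk}\le\ell^{2k(r-k)}$ such flats. A rank-$k$ flat is also the
intersection of $r-k$ hyperplanes, so Theorem~\ref{main} gives the result when
$k>r/2$.
\end{proof}

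\begin{proof}[Proof of Theorem~\ref{count}]
Let $n$ be large. By Theorems~\ref{kungthm} and~\ref{main}, there is a constant
$c'$ such that, with $a=2^{c'(\log\log n)^3}$, each matroid in $\cU(\ell)$ of
rank $r\le n$ has at most $a^r$ hyperplanes. Let $k=\lfloor n/(8a)\rfloor$, and
note that $a=n^{o(1)}$.

Let $M\in\cU(\ell)$ have $n$ elements, and suppose that it has $x$ hyperplanes
of size at least $n/4$. Consider the pairs $(H,S)$, where $H$ is such a
hyperplane, $S\subseteq H$, and $|H-S|=k$. Each $H$ is in at least
$(n/(4k))^k\ge(2a)^k$ pairs. For each pair, $H$ is a hyperplane of $M/S$, which
has rank at most $k+1$. So each $S$ is in at most $a^{k+1}$ pairs, and hence
$x\le a2^{n-k}$.

At most $2^{0.9n}$ sets have size less than $n/4$. It follows, for large $n$,
that $M$ has at most $x_0=2^{n-n/a^2}/(n+1)$ hyperplanes. A matroid on a given
ground set is determined by its hyperplanes, so
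$u_\ell(n)\le(2^n+1)^{x_0}$ and $\log u_\ell(n)\le 2^{n-n/a^2}$. The theorem
follows with $c=2c'$.
\end{proof}

\section*{References}
\newcounter{refs}
\begin{list}{[\arabic{refs}]}
{\usecounter{refs}\setlength{\leftmargin}{10mm}\setlength{\itemsep}{0mm}}

\item\label{bn}
A. Brown, P. Nelson,
Matroids with no $U_{2,n}$-minor and many hyperplanes,
arXiv:1708.06790.

\item\label{geelen}
J. Geelen,
Small cocircuits in matroids,
European J. Combin. 32 (2011), 795--801.

\item\label{gkw}
J. Geelen, J.P.S. Kung, G. Whittle,
Growth rates of minor-closed classes of matroids,
J. Combin. Theory Ser. B 99 (2009), 420--427.

\item\label{gnexp}
J. Geelen, P. Nelson,
On minor-closed classes of matroids with exponential growth rate,
arXiv:1110.6668.

\item\label{gndense}
J. Geelen, P. Nelson,
The densest matroids in minor-closed classes with exponential growth rate,
arXiv:1410.7676.

\item\label{gnlines}
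J. Geelen, P. Nelson,
The number of lines in a matroid with no $U_{2,n}$-minor,
European J. Combin. 50 (2015), 115--122.

\item\label{kung}
J.P.S. Kung,
Extremal matroid theory, in: Graph Structure Theory (Seattle WA, 1991),
Contemporary Mathematics 147, American Mathematical Society, Providence RI,
1993, pp.~21--61.

\item\label{nelson}
P. Nelson,
The number of rank-$k$ flats in a matroid with no $U_{2,n}$-minor,
J. Combin. Theory Ser. B 107 (2014), 140--147.

\item\label{oxley}
J.G. Oxley,
Matroid Theory, second edition,
Oxford University Press, New York (2011).

\item\label{pvdp}
R.A. Pendavingh, J.G. van der Pol,
Counting matroids in minor-closed classes,
arXiv:1302.1315.

\item\label{rao}
A. Rao,
Coding for sunflowers,
arXiv:1909.04774.

\item\label{schrijver}
A. Schrijver,
Combinatorial Optimization: Polyhedra and Efficiency,
Springer, Berlin (2003).

\item\label{severo}
D. Severo, J. Townsend, A. Khisti, A. Makhzani, K. Ullrich,
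Compressing multisets with large alphabets using bits-back coding,
arXiv:2107.09202.
\end{list}
\end{document}
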